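\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[a4paper,textwidth=160mm,textheight=225mm]{geometry}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\renewcommand{\labelenumi}{\roman{enumi})}

\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakbo}{\mathfrak{b}^{\dag}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakBo}{\mathfrak{B}^{\dag}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\halpha}{\widehat{\alpha}}
\newcommand{\hbeta}{\widehat{\beta}}
\newcommand{\hA}{\widehat{A}}
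\newcommand{\ha}{\widehat{a}}
\newcommand{\hDelta}{\widehat{\Delta}}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\hhdelta}{\widehat{\widehat{\delta}}}
\newcommand{\tdelta}{\widetilde{\delta}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\cV}{\check{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\ot}[2]{\mathbin{{}_{#1}{\otimes}_{#2}}}
\newcommand{\fp}[2]{\mathbin{{}_{#1}{\ast}_{#2}}}
\newcommand{\fq}[2]{\mathbin{{}_{#1}{\ast}^{#2}}}
\newcommand{\ket}[2]{|#1\rangle_{#2}}
\newcommand{\bra}[2]{\langle #1|_{#2}}

\title{A short proof of the duality theorem\\ for coactions of Hopf $C^{*}$-bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timmermann extended Baaj--Skandalis duality to fine coactions of the legs of a $C^{*}$-pseudo-Kac system. We give a simpler proof of his theorem in its full generality. The main step is to show that products of the two legs span an algebra of compact operators. We obtain this by interchanging two pairs of commuting unitaries, without the absorption property used in earlier proofs. The pentagon equations are needed only to see that these unitaries commute.
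\end{abstract}

\section{Introduction and preliminaries}

Forming the crossed product by a group and then by its dual returns the original algebra up to Morita equivalence. This principle of Takesaki and Takai was extended to Kac systems by Baaj and Skandalis \cite{BS}. For quantum groupoids, it is known for actions on von Neumann algebras \cite{enock}, for actions on $C^{*}$-algebras over a finite-dimensional basis \cite{BC,crespo}, and for fine coactions of the legs of a $C^{*}$-pseudo-Kac system \cite{T07,T}. This article gives a simpler proof of the last result, \cite[Theorem 4.11]{T}.

Let $(V,U)$ be a $C^{*}$-pseudo-Kac system with legs $\hA$ and $A$. The theorem rests on the identity
\begin{align}\label{eq:intro-compact}
 [\hA\cdot UAU]=[\beta\beta^{*}],
\end{align}
whose right hand side is the algebra of compact operators on a Hilbert $C^{*}$-module $\beta$. The proofs of such identities that we know use an absorption property of the multiplicative unitary. In \cite[Proposition 3.12]{T}, which follows \cite{BS}, this is the relation $[V\ket{\alpha}{2}\hA]=[\ket{\beta}{2}\hA]$, a separate result of \cite{Tpmu}. In the proof for locally compact quantum groups in \cite[Proposition 2.6]{BSV}, it is the fact that $V$ is a multiplier of $\hA\otimes\mathcal{K}(H)$.

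We avoid absorption altogether. Let $\cV$ be the predual of $V$ and $W$ the predual of $\cV$. Since $V_{12}$ commutes with $\cV_{23}$ and $\cV_{12}$ commutes with $W_{23}$,
\begin{align}\label{eq:interchange}
 V_{12}\,(\cV W)_{23}\,\cV_{12}=\cV_{23}\,(V\cV)_{12}\,W_{23}.
\end{align}
Up to a flip and a factor $U$, each bracket is the adjoint of a regular unitary, so its slices span the compact operators. Now slice \eqref{eq:interchange} in the second and third legs. On the left, the bracket becomes a compact operator that separates $V$ from $\cV$, and we get $[\hA\cdot UAU]$. On the right, the outer factors merely move the slicing vectors, and we get $[\beta\beta^{*}]$. This proves \eqref{eq:intro-compact}.

The commutation relations also give, in one line, the identification of comultiplications that is obtained from a large diagram in \cite[Proposition 3.5]{T}. Weak Kac systems and opposite unitaries are not needed. After the axioms have been rewritten in a symmetric form, the proof therefore consists of one lemma, the slicing argument above, and a calculation on three kinds of generators.

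The derivation of \eqref{eq:intro-compact} from \eqref{eq:interchange} is, to our knowledge, new. The formula for the duality isomorphism, its evaluation on generators, and the passage from the pentagon equations to the commutation relations go back to \cite[\S\S 6--7]{BS} and \cite[\S\S 3--4]{T}. We prove all of these, and use no result of \cite{T}. We quote only what is needed to state the theorem: the basic properties of the relative tensor product \cite{Tfib}, and the fact that the legs of a regular unitary are Hopf $C^{*}$-bimodules \cite{Tpmu}. The latter plays no role in the proof of \eqref{eq:intro-compact}.

Section \ref{section:coactions} recalls relative tensor products and coactions. Section \ref{section:kac} proves the commutation relations and \eqref{eq:intro-compact}. Section \ref{section:duality} states and proves the duality theorem.

\paragraph{Preliminaries}
Square brackets denote closed linear spans, and a prime denotes the commutant. We omit the base from the notation for relative tensor products, since the modules determine it. Numbered references to \cite{T,Tfib,Tpmu} are to the arXiv versions.

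\section{Hopf $C^{*}$-bimodules and coactions}\label{section:coactions}

The notions in this section are those of \cite{Tfib,Tpmu,T}.

\paragraph{The relative tensor product}
Fix a \emph{$C^{*}$-base} $\frakb=(\frakK,\frakB,\frakBo)$, that is, a Hilbert space $\frakK$ with commuting nondegenerate $C^{*}$-algebras $\frakB,\frakBo\subseteq\cL(\frakK)$, and put $\frakbo=(\frakK,\frakBo,\frakB)$. A \emph{$C^{*}$-$\frakb$-module} $K_{\gamma}$ is a Hilbert space $K$ with a closed subspace $\gamma\subseteq\cL(\frakK,K)$ such that $[\gamma\frakK]=K$, $[\gamma\frakB]=\gamma$ and $[\gamma^{*}\gamma]=\frakB$. The formula $\rho_{\gamma}(b)\xi=\xi b$ for $\xi\in\gamma$ defines a representation $\rho_{\gamma}$ of $\frakBo$ on $K$.

An operator $T\colon K_{\gamma}\to L_{\lambda}$ is a \emph{semi-morphism} if $T\gamma\subseteq\lambda$, and a \emph{morphism} if also $T^{*}\lambda\subseteq\gamma$. Semi-morphisms intertwine $\rho_{\gamma}$ and $\rho_{\lambda}$. Several module structures $\gamma_{i}$ on one Hilbert space are always required to be \emph{compatible}: for $i\neq j$, the image of $\rho_{\gamma_{i}}$ applied to $\gamma_{j}$ spans a dense subspace of $\gamma_{j}$.

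Let $K_{\gamma}$ be a module over $\frakb$ and $H_{\beta}$ a module over $\frakbo$. Then $K\ot{\gamma}{\beta}H$ is the separated completion of the algebraic tensor product of $\gamma$, $\frakK$ and $\beta$ for
\[
 \langle\xi\otimes\zeta\otimes\eta\,|\,\xi'\otimes\zeta'\otimes\eta'\rangle=\langle\zeta|\xi^{*}\xi'\eta^{*}\eta'\zeta'\rangle .
\]
Each $\xi\in\gamma$ and $\eta\in\beta$ defines a bounded operator $\ket{\xi}{1}$ on $H$ and $\ket{\eta}{2}$ on $K$, respectively, by $\ket{\xi}{1}\eta\zeta=\xi\otimes\zeta\otimes\eta=\ket{\eta}{2}\xi\zeta$. Their adjoints are written $\bra{\xi}{1}$ and $\bra{\eta}{2}$. An operator $z$ on $K\ot{\gamma}{\beta}H$ is determined by its \emph{slices} $\bra{\eta}{2}z\ket{\eta'}{2}$.

If $T$ intertwines $\rho_{\gamma}$ and $\rho_{\lambda}$, there is an operator $T\otimes1$ with $(T\otimes1)\ket{\eta}{2}=\ket{\eta}{2}T$. If $T$ is a semi-morphism, then also $(T\otimes1)\ket{\xi}{1}=\ket{T\xi}{1}$. The same applies to operators $1\otimes y$, and $T\otimes1$ commutes with $1\otimes y$ if $T$ or $y$ is a semi-morphism. We have
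\[
 \bra{\xi}{1}\ket{\xi'}{1}=\rho_{\beta}(\xi^{*}\xi'),\qquad
 \bra{\eta}{2}\ket{\eta'}{2}=\rho_{\gamma}(\eta^{*}\eta'),\qquad
 \ket{\eta}{2}\bra{\eta'}{2}=1\otimes\eta\eta'^{*}.
\]
Further module structures $\mu$ on $K$ and $\nu$ on $H$ induce module structures $\mu\lt\beta=[\ket{\beta}{2}\mu]$ and $\gamma\rt\nu=[\ket{\gamma}{1}\nu]$ on the product, with representations $\rho_{\mu}\otimes1$ and $1\otimes\rho_{\nu}$. The product is associative and has a flip $\Sigma$, so the usual leg notation is available.

\paragraph{Fiber products and amplifications}
A \emph{$C^{*}$-$\frakb$-algebra} on $K_{\gamma}$ is a $C^{*}$-algebra $C\subseteq\cL(K)$ with $\rho_{\gamma}(\frakBo)C\subseteq C$. Let $\pi$ be a $*$-homomorphism from $C$ to a $C^{*}$-$\frakb$-algebra on $L_{\lambda}$. An \emph{intertwiner} for $\pi$ is a semi-morphism $T\colon K_{\gamma}\to L_{\lambda}$ with $Tc=\pi(c)T$ for all $c\in C$. One calls $\pi$ a \emph{semi-morphism} if the set $I$ of intertwiners satisfies $[I\gamma]=\lambda$, and a \emph{morphism} if the intertwiners that are morphisms suffice for this.

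Let $A$ be a $C^{*}$-$\frakbo$-algebra on $H_{\beta}$. The \emph{fiber product} $C\fp{\gamma}{\beta}A$ consists of all operators on $K\ot{\gamma}{\beta}H$ which, together with their adjoints, map $\ket{\beta}{2}$ into $[\ket{\beta}{2}C]$ and $\ket{\gamma}{1}$ into $[\ket{\gamma}{1}A]$. Requiring instead of the second condition that $[\ket{\gamma}{1}A]$ be invariant gives a larger algebra $C\fq{\gamma}{\beta}A$.

If $\pi$ is a semi-morphism, then the formula
\begin{align}\label{eq:amplification}
 (\pi\ast\Id)(z)\,(T\otimes1)=(T\otimes1)\,z\qquad(T\in I)
\end{align}
defines a $*$-homomorphism $\pi\ast\Id$ on the commutant $(I^{*}I\otimes1)'$ \cite[Lemma 2.4]{Tfib}. Indeed, the ranges of the operators $T\otimes1$ are total, and $\|\sum_{i}(T_{i}\otimes1)z\omega_{i}\|\leq\|z\|\,\|\sum_{i}(T_{i}\otimes1)\omega_{i}\|$ because $z$ commutes with the entries of the positive matrix $(T_{i}^{*}T_{j}\otimes1)_{i,j}$. This map is also written $\Ind_{\ket{\beta}{2}}(\pi)$, and on fiber products it restricts to the usual map $\pi\ast\Id$. Maps $\Id\ast\pi$ are defined symmetrically.

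\begin{lemma}\label{lemma:slices}
\begin{enumerate}
\item If all slices of $z$ lie in $C$, then $(\pi\ast\Id)(z)$ is defined, and
\[
 \bra{\eta}{2}(\pi\ast\Id)(z)\ket{\eta'}{2}=\pi\big(\bra{\eta}{2}z\ket{\eta'}{2}\big)\qquad(\eta,\eta'\in\beta).
\]
\item If $y\beta\subseteq\beta$, then $(\pi\ast\Id)(1\otimes y)$ is defined and equal to $1\otimes y$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) As $I^{*}I\subseteq C'$, the commutator of $z$ with an element of $I^{*}I\otimes1$ has zero slices. Slicing \eqref{eq:amplification} shows that the two sides of the formula agree on the range of each $T\in I$.

ii) The operator $1\otimes y$ commutes with $T\otimes1$ and $T^{*}\otimes1$.
\end{proof}

\paragraph{Coactions}
Let $H$ carry module structures $\beta$ over $\frakbo$ and $\alpha$ over $\frakb$. A \emph{Hopf $C^{*}$-bimodule} $(A,\Delta)$ on $(H,\beta,\alpha)$ is an algebra $A$ over both structures with a coassociative morphism $\Delta\colon A\to A\fp{\alpha}{\beta}A$, where the target carries $\beta\lt\beta$ and $\alpha\rt\alpha$.

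\begin{definition}
A \emph{coaction} of $(A,\Delta)$ on a $C^{*}$-$\frakb$-algebra $C$ on $K_{\gamma}$ is a semi-morphism $\delta\colon C\to C\fq{\gamma}{\beta}A$, for the structure $\gamma\rt\alpha$, such that $(\delta\ast\Id)\circ\delta=(\Id\ast\Delta)\circ\delta$. It is \emph{fine} if $\delta$ is an injective morphism, $[\rho_{\gamma}(\frakBo)C]=C$, and
\begin{align}\label{eq:right-full}
 [\delta(C)\ket{\beta}{2}]=[\ket{\beta}{2}C].
\end{align}
It is \emph{very fine} if, in addition, $\delta^{-1}\colon\delta(C)\to C$ is a morphism.
\end{definition}

\section{$C^{*}$-pseudo-Kac systems}\label{section:kac}

\paragraph{The axioms}
Let $H$ carry module structures $\hbeta,\beta$ over $\frakbo$ and $\alpha$ over $\frakb$. A unitary $V\colon H\ot{\hbeta}{\alpha}H\to H\ot{\alpha}{\beta}H$ is \emph{$C^{*}$-pseudo-multiplicative} if
\begin{align}\label{eq:pmu}
 \begin{aligned}
 V(\alpha\lt\alpha)&=\alpha\rt\alpha, &\qquad V(\hbeta\rt\beta)&=\hbeta\lt\beta,\\
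 V(\hbeta\rt\hbeta)&=\alpha\rt\hbeta, & V(\beta\lt\alpha)&=\beta\lt\beta,
 \end{aligned}
\end{align}
and the pentagon equation $V_{12}V_{13}V_{23}=V_{23}V_{12}$ holds on $H\ot{\hbeta}{\alpha}H\ot{\hbeta}{\alpha}H$. It is \emph{regular} if $[\bra{\alpha}{1}V\ket{\alpha}{2}]=[\alpha\alpha^{*}]$. Its \emph{legs} are
\begin{align*}
 A&=[\bra{\alpha}{1}V\ket{\hbeta}{1}], & \Delta(a)&=V(a\otimes1)V^{*},\\
 \hA&=[\bra{\beta}{2}V\ket{\alpha}{2}], & \hDelta(\ha)&=V^{*}(1\otimes\ha)V.
\end{align*}
If $V$ is regular, these are Hopf $C^{*}$-bimodules on $(H,\beta,\alpha)$ and $(H,\alpha,\hbeta)$, respectively \cite[Theorem 5.7]{Tpmu}.

\begin{definition}[{\cite[Definitions 3.1 and 3.8]{T}}]
Let $H$ carry compatible module structures $\halpha,\alpha$ over $\frakb$ and $\hbeta,\beta$ over $\frakbo$, and let $U$ be a self-adjoint unitary on $H$ with $U\halpha=\alpha$ and $U\hbeta=\beta$. A pair $(V,U)$, with $V$ as above, is a \emph{$C^{*}$-pseudo-Kac system} if
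\[
 V,\qquad \hV=\Sigma U_{1}VU_{1}\Sigma,\qquad \cV=\Sigma U_{2}VU_{2}\Sigma
\]
are regular $C^{*}$-pseudo-multiplicative unitaries and $(\Sigma U_{2}V)^{3}=1$. Here the role of $(\hbeta,\alpha,\beta)$ is played by $(\alpha,\beta,\halpha)$ for $\hV$ and by $(\halpha,\hbeta,\alpha)$ for $\cV$.
\end{definition}

We fix such a system for the rest of the article.

\paragraph{The fourfold symmetry}
With indices in $\mathbb{Z}/4\mathbb{Z}$, put
\[
 (\eps_{0},\eps_{1},\eps_{2},\eps_{3})=(\hbeta,\alpha,\beta,\halpha),\qquad
 \cH_{k}=H\ot{\eps_{k}}{\eps_{k+1}}H,\qquad R=\Sigma U_{1}.
\]
Then $U\eps_{k}=\eps_{k+2}$, and $R$ maps $\cH_{k}$ onto $\cH_{k+1}$. We have $R^{*}=\Sigma U_{2}$, $R^{2}=U\otimes U$, $R^{4}=1$ and $R\ket{\xi}{1}=\ket{U\xi}{2}$. Define
\[
 V^{(k)}=R^{k}VR^{-k}\colon\cH_{k}\to\cH_{k+1},\qquad
 A_{k}=[\bra{\eps_{k+1}}{1}V^{(k)}\ket{\eps_{k}}{1}].
\]
Thus $V^{(0)},V^{(1)},V^{(2)},V^{(3)}$ are $V,\hV,W,\cV$, where $W=(U\otimes U)V(U\otimes U)$. The next lemma restates the axioms in this notation.

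\begin{lemma}\label{lemma:symmetry}
\begin{enumerate}
\item Each $(V^{(k)},U)$ is a $C^{*}$-pseudo-Kac system, and $V^{(k+1)}V^{(k)}V^{(k-1)}=R^{*}$.
\item $V^{(k)}(\eps_{k}\rt\eps_{l})=\eps_{k+1}\rt\eps_{l}$ for $l=k-1,k$, and $V^{(k)}(\eps_{l}\lt\eps_{k+1})=\eps_{l}\lt\eps_{k+2}$ for $l=k+2,k+3$.
\item $A_{k}=[\bra{\eps_{k+3}}{2}V^{(k+1)}\ket{\eps_{k+2}}{2}]$, and $A_{0},A_{1},A_{2},A_{3}$ are $A,\,U\hA U,\,UAU,\,\hA$. Moreover, $[A_{k}\eps_{l}]=\eps_{l}$ for $l=k-1,k$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The unitary $W$ is a copy of $V$, so all four unitaries are regular and $C^{*}$-pseudo-multiplicative. Conjugating $(R^{*}V)^{3}=1$ by $R^{k}$ gives $(R^{*}V^{(k)})^{3}=1$. Hence $V^{(k+1)}V^{(k)}V^{(k-1)}=R^{2}(R^{*}V^{(k)})^{3}R=R^{*}$.

ii) The second line of \eqref{eq:pmu}, for $V^{(k)}$, gives the first relation for $l=k$ and the second for $l=k+2$. Since $R(\eps_{k}\rt\eps_{l})=\eps_{l}\lt\eps_{k+2}$, the first relation for $(k,l)$ is equivalent to the second for $(k+1,l)$. This gives the two remaining cases.

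iii) The first formula follows from $R\ket{\xi}{1}=\ket{U\xi}{2}$ and shows that $A_{3}=\hA$. From $R^{2}=U\otimes U$ we get $A_{k+2}=UA_{k}U$. Finally, by ii) and compatibility, $[A_{k}\eps_{l}]=[\bra{\eps_{k+1}}{1}\ket{\eps_{k+1}}{1}\eps_{l}]=\eps_{l}$.
\end{proof}

For $l\neq k+1$, let $\cH_{k,l}=H\ot{\eps_{k}}{\eps_{k+1}}H\ot{\eps_{l}}{\eps_{l+1}}H$. By ii), we have unitaries
\[
 V^{(k)}_{12}\colon\cH_{k,l}\to\cH_{k+1,l}\quad(l=k-1,k),\qquad
 V^{(l)}_{23}\colon\cH_{k,l}\to\cH_{k,l+1}\quad(l=k-2,k-1).
\]

\paragraph{The commutation relations}
The following lemma contains our only use of the pentagon equations; compare \cite[\S 6]{BS} and \cite[Lemma 3.4, Proposition 3.11]{T}.

\begin{lemma}\label{lemma:commute}
$V^{(k)}_{12}V^{(k-1)}_{23}=V^{(k-1)}_{23}V^{(k)}_{12}$ on $\cH_{k,k-1}$, and for all $a\in A_{k}$,
\begin{align}
 V^{(k-1)}(a\otimes1)&=(a\otimes1)V^{(k-1)},\label{eq:commute-1}\\
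 V^{(k)}(1\otimes UaU)&=(1\otimes UaU)V^{(k)},\label{eq:commute-2}\\
 V^{(k)}(a\otimes1)V^{(k)*}&=V^{(k+1)*}(1\otimes a)V^{(k+1)}.\label{eq:delta}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:symmetry} i), we may take $k=0$. The pentagon equation for $\hV$ holds on $\cH_{1,1}=\cH_{1}\ot{\alpha\rt\alpha}{\beta}H$. Apply $U$ to the third factor and move that factor to the front. Since $R^{*}\hV R=V$, this turns $\hV_{12},\hV_{13},\hV_{23}$ into $\hV_{23},V_{12},V_{13}$, so
\[
 \hV_{23}V_{12}V_{13}=V_{13}\hV_{23}\quad\text{on }H\ot{\hbeta}{\alpha\rt\alpha}\cH_{1}.
\]
This space is the image of $\cH_{0,0}$ under $V_{23}$. With the pentagon equation for $V$, we get
\[
 (\hV V)_{23}V_{12}=\hV_{23}V_{12}V_{13}V_{23}=V_{13}(\hV V)_{23}\quad\text{on }\cH_{0,0}.
\]
Now $\hV V=R^{*}\cV^{*}$ by Lemma \ref{lemma:symmetry} i), and $V_{13}R^{*}_{23}=R^{*}_{23}V_{12}$ because $R^{*}_{23}=\Sigma_{23}U_{3}$. Cancelling $R_{23}^{*}$ leaves $\cV^{*}_{23}V_{12}=V_{12}\cV^{*}_{23}$, which is the first assertion.

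Slicing it in the first leg gives \eqref{eq:commute-1}, and conjugating \eqref{eq:commute-1} by $R$ gives \eqref{eq:commute-2}. Finally, \eqref{eq:delta} follows from $\hV V(a\otimes1)=R^{*}(a\otimes1)\cV^{*}=(1\otimes a)\hV V$.
\end{proof}

\paragraph{The product of the legs}
We come to the main step.

\begin{proposition}\label{proposition:compact}
$[\hA\cdot UAU]=[\beta\beta^{*}]$.
\end{proposition}
\begin{proof}
We have $V^{(k)}V^{(k-1)}=V^{(k+1)*}R^{*}$ and $R^{*}\ket{\eps_{k}}{2}=\ket{\eps_{k+2}}{1}$. Regularity of $V^{(k+1)}$ therefore gives
\[
 [\bra{\eps_{k+2}}{2}V^{(k)}V^{(k-1)}\ket{\eps_{k}}{2}]
 =[\bra{\eps_{k+2}}{1}V^{(k+1)}\ket{\eps_{k+2}}{2}]^{*}=[\eps_{k+2}\eps_{k+2}^{*}].
\]
For $k=3$ and $k=0$, this reads
\begin{align}\label{eq:regular}
 [\bra{\alpha}{2}\cV W\ket{\halpha}{2}]=[\alpha\alpha^{*}],\qquad
 [\bra{\beta}{2}V\cV\ket{\hbeta}{2}]=[\beta\beta^{*}].
\end{align}
By Lemma \ref{lemma:commute}, both squares in the diagram
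\[
 \xymatrix@R=22pt@C=42pt{
 \cH_{3,2}\ar[r]^{W_{23}}\ar[d]_{\cV_{12}} & \cH_{3,3}\ar[d]^{\cV_{12}} & \\
 \cH_{0,2}\ar[r]_{W_{23}} & \cH_{0,3}\ar[r]^{\cV_{23}}\ar[d]_{V_{12}} & \cH_{0,0}\ar[d]^{V_{12}}\\
 & \cH_{1,3}\ar[r]_{\cV_{23}} & \cH_{1,0}}
\]
commute, which proves \eqref{eq:interchange}. By Lemma \ref{lemma:symmetry} ii), $W(\hbeta\lt\halpha)=\hbeta\lt\hbeta$ and $\cV(\beta\lt\hbeta)=\beta\lt\alpha$, that is,
\begin{align}\label{eq:kets}
 [W_{23}\ket{\halpha}{3}\ket{\hbeta}{2}]=[\ket{\hbeta}{3}\ket{\hbeta}{2}],\qquad
 [\bra{\beta}{2}\bra{\alpha}{3}\cV_{23}]=[\bra{\beta}{2}\bra{\hbeta}{3}].
\end{align}
Since $UAU=[\bra{\alpha}{2}\cV\ket{\hbeta}{2}]$ by Lemma \ref{lemma:symmetry} iii), we find
\begin{align*}
 [\hA\cdot UAU]
 &=[\bra{\beta}{2}V(1\otimes\alpha\alpha^{*})\cV\ket{\hbeta}{2}]\\
 &=[\bra{\beta}{2}\bra{\alpha}{3}\,V_{12}(\cV W)_{23}\cV_{12}\,\ket{\halpha}{3}\ket{\hbeta}{2}]&&\text{by \eqref{eq:regular}}\\
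 &=[\bra{\beta}{2}\bra{\alpha}{3}\,\cV_{23}(V\cV)_{12}W_{23}\,\ket{\halpha}{3}\ket{\hbeta}{2}]&&\text{by \eqref{eq:interchange}}\\
 &=[\bra{\beta}{2}V\cV\,\bra{\hbeta}{3}\ket{\hbeta}{3}\,\ket{\hbeta}{2}]&&\text{by \eqref{eq:kets}}\\
 &=[\bra{\beta}{2}V\cV\ket{\hbeta}{2}]&&\text{as }[\rho_{\halpha}(\frakBo)\hbeta]=\hbeta\\
 &=[\beta\beta^{*}]&&\text{by \eqref{eq:regular}.}\qedhere
\end{align*}
\end{proof}

\section{Reduced crossed products and duality}\label{section:duality}

\paragraph{Reduced crossed products}
For $a\in A$, write $\Delta^{U}(a)=U_{1}\Delta(a)U_{1}$, an operator on $H\ot{\halpha}{\beta}H$. Given a coaction $\delta$ of $(A,\Delta)$ on an algebra $C$ on $K_{\gamma}$, the \emph{reduced crossed product} and the \emph{dual coaction} are
\[
 C\rtimes_{r}\hA=[\delta(C)(1\otimes\hA)],\qquad
 \hdelta\big(\delta(c)(1\otimes\ha)\big)=(\delta(c)\otimes1)(1\otimes\hDelta(\ha)),
\]
where $K\ot{\gamma}{\beta}H$ carries the structure $\gamma\rt\hbeta$. Given a coaction $\delta$ of $(\hA,\hDelta)$ on an algebra $D$ on $L_{\kappa}$, they are
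\[
 D\rtimes_{r}A=[\delta(D)(1\otimes UAU)],\qquad
 \hdelta\big(\delta(d)(1\otimes UaU)\big)=(\delta(d)\otimes1)(1\otimes\Delta^{U}(a)),
\]
where $L\ot{\kappa}{\alpha}H$ carries the structure $\kappa\rt\halpha$. The terminology is explained by \cite[Theorems 4.2 and 4.7]{T}, where $\hdelta$ is shown to be a coaction of the other leg. We use only the displayed formulas. For fine $\delta$, the proof below itself produces $*$-homomorphisms $\hdelta$ and $\hhdelta$ that satisfy them.

\paragraph{The duality theorem}
By an isomorphism of $C^{*}$-$\frakb$-algebras we mean a bijective morphism whose inverse is a morphism.

\begin{theorem}[{\cite[Theorem 4.11]{T}}]\label{theorem:duality}
Let $(V,U)$ be a $C^{*}$-pseudo-Kac system.
\begin{enumerate}
\item For every fine coaction $\delta$ of $(A,\Delta)$ on an algebra $C$ on $K_{\gamma}$, there is a $*$-isomorphism
\[
 \Phi\colon C\rtimes_{r}\hA\rtimes_{r}A\to[\ket{\beta}{2}C\bra{\beta}{2}]\subseteq\cL(K\ot{\gamma}{\beta}H)
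\]
such that $\Phi^{-1}$ is a morphism for the structure $\gamma\rt\halpha$ on $K\ot{\gamma}{\beta}H$, and
\[
 \hhdelta\circ\Phi^{-1}=(\Phi^{-1}\ast\Id)\circ\Ad_{(1\otimes\Sigma\hV)}\circ\Ind_{\ket{\beta}{2}}(\delta).
\]
\item For every fine coaction $\delta$ of $(\hA,\hDelta)$ on an algebra $D$ on $L_{\kappa}$, there is a $*$-isomorphism
\[
 \Phi\colon D\rtimes_{r}A\rtimes_{r}\hA\to[\ket{\alpha}{2}D\bra{\alpha}{2}]\subseteq\cL(L\ot{\kappa}{\alpha}H)
\]
such that $\Phi^{-1}$ is a morphism for the structure $\kappa\rt\beta$ on $L\ot{\kappa}{\alpha}H$, and
\[
 \hhdelta\circ\Phi^{-1}=(\Phi^{-1}\ast\Id)\circ\Ad_{(1\otimes\Sigma V)}\circ\Ind_{\ket{\alpha}{2}}(\delta).
\]
\end{enumerate}
In both cases, if $\delta$ is very fine, then $\Phi^{-1}$ is an isomorphism for these structures.
\end{theorem}

In particular, $[\ket{\beta}{2}C]$ is a Morita equivalence between $C\rtimes_{r}\hA\rtimes_{r}A$ and $C$.

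\begin{proof}
i) Let $E=[\ket{\beta}{2}C\bra{\beta}{2}]$. Since $\bra{\beta}{2}\ket{\beta}{2}\subseteq\rho_{\gamma}(\frakBo)$ and $\rho_{\halpha}(\frakBo)\beta\subseteq\beta$, this is a $C^{*}$-$\frakb$-algebra for $\gamma\rt\halpha$, and the slices of its elements lie in $C$. By \eqref{eq:right-full} and Proposition \ref{proposition:compact},
\begin{align}\label{eq:E}
 E=[\delta(C)(1\otimes\beta\beta^{*})]=[\delta(C)(1\otimes\hA)(1\otimes UAU)].
\end{align}

\emph{Calculation on generators.} Let $Y=\Sigma\hV=U_{1}VU_{1}\Sigma$. The relations \eqref{eq:pmu} for $V$ and $\hV$ give
\begin{align}\label{eq:VY}
 V(\beta\lt\alpha)=\beta\lt\beta,\qquad Y^{*}(\beta\lt\beta)=\beta\lt\beta.
\end{align}
We can thus define $*$-homomorphisms
\[
 \Psi=\Ad_{V_{23}^{*}}\circ(\delta\ast\Id),\qquad \tdelta=\Ad_{Y_{23}}\circ(\delta\ast\Id)
\]
on the domain of $\delta\ast\Id=\Ind_{\ket{\beta}{2}}(\delta)$. By Lemma \ref{lemma:slices} and Lemma \ref{lemma:symmetry} iii), this domain contains $E$ and the three factors in \eqref{eq:E}. We claim that the values on these factors are as follows.
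\[
 \renewcommand{\arraystretch}{1.35}
 \begin{array}{c|ccc}
 x&\delta(c)&1\otimes\ha&1\otimes UaU\\ \hline
 \Psi(x)&\quad\delta(c)\otimes1\quad&\quad1\otimes\hDelta(\ha)\quad&\quad1\otimes1\otimes UaU\quad\\
 \tdelta(x)&\delta(c)\otimes1&1\otimes\ha\otimes1&1\otimes\Delta^{U}(a)
 \end{array}
\]

For the first column, let $X=V$ or $X=Y^{*}$, and let $\xi\in\alpha$ or $\xi\in\beta$, respectively. Then $\Delta(a)X=X(a\otimes1)$ for all $a\in A$, by the definition of $\Delta$ or by \eqref{eq:delta}. Together with \eqref{eq:VY}, this shows that $X\ket{\xi}{2}$ is an intertwiner for $\Delta$. Hence, by coassociativity,
\[
 (\delta\ast\Id)(\delta(c))\,X_{23}\ket{\xi}{3}=(\Id\ast\Delta)(\delta(c))\,X_{23}\ket{\xi}{3}=X_{23}\ket{\xi}{3}\,\delta(c),
\]
which says that $X_{23}^{*}(\delta\ast\Id)(\delta(c))X_{23}=\delta(c)\otimes1$.

For the other columns, $(\delta\ast\Id)(1\otimes y)=1\otimes1\otimes y$ by Lemma \ref{lemma:slices} ii). The entries for $\Psi$ now follow from the definition of $\hDelta$ and from \eqref{eq:commute-2}. Those for $\tdelta$ follow from
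\[
 Y(1\otimes y)Y^{*}=U_{1}V(UyU\otimes1)V^{*}U_{1}.
\]
Indeed, this is $\Delta^{U}(a)$ for $y=UaU$, and it is $\ha\otimes1$ for $y=\ha$ by \eqref{eq:commute-1} with $k=1$.

\emph{The isomorphism.} By the table, $\Psi$ restricts to $\hdelta$ on $C\rtimes_{r}\hA$, and by \eqref{eq:E},
\[
 \Psi(E)=[\hdelta(C\rtimes_{r}\hA)(1\otimes1\otimes UAU)]=C\rtimes_{r}\hA\rtimes_{r}A.
\]
If $x\in E$ and $\Psi(x)=0$, then $\delta$ annihilates all slices of $x$ by Lemma \ref{lemma:slices} i), so $x=0$. From now on we restrict $\Psi$ to $E$, and we put $\Phi=\Psi^{-1}$.

\emph{The module structures.} Let $J$ be the set of intertwiners for $\delta$ that are morphisms, so that $[J\gamma]=\gamma\rt\alpha$, and let $\cS=V_{23}^{*}(J\otimes1)$. Then $Sx=\Psi(x)S$ for all $S\in\cS$ and $x\in E$. By Lemma \ref{lemma:symmetry} ii), $V(\hbeta\rt\halpha)=\alpha\rt\halpha$. So $\cS$ consists of morphisms from $\gamma\rt\halpha$ to $\gamma\rt\hbeta\rt\halpha$, the structure carried by the double crossed product, and
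\[
 [\cS(\gamma\rt\halpha)]=V_{23}^{*}(\gamma\rt\alpha\rt\halpha)=\gamma\rt\hbeta\rt\halpha.
\]
Thus $\Psi$ is a morphism. The intertwiners for $\delta^{-1}$ that are morphisms are exactly the elements of $J^{*}$. So if $\delta$ is very fine, then $[J^{*}(\gamma\rt\alpha)]=\gamma$ and hence $[\cS^{*}(\gamma\rt\hbeta\rt\halpha)]=\gamma\rt\halpha$. In that case $\Phi$ is a morphism too.

\emph{Equivariance.} Let $x=x_{0}(1\otimes UaU)$ with $x_{0}=\delta(c)(1\otimes\ha)$. By the table,
\[
 \tdelta(x)=(x_{0}\otimes1)(1\otimes\Delta^{U}(a)).
\]
Let $\eta,\eta'\in\beta$ and $\tilde a=\bra{\eta}{2}\Delta(a)\ket{\eta'}{2}$, which lies in $A$ because $\Delta(A)\subseteq A\fp{\alpha}{\beta}A$. Then $\bra{\eta}{3}\tdelta(x)\ket{\eta'}{3}=x_{0}(1\otimes U\tilde aU)$ lies in $E$. By Lemma \ref{lemma:slices} i) and the table,
\begin{align*}
 \bra{\eta}{4}(\Psi\ast\Id)(\tdelta(x))\ket{\eta'}{4}
 &=\hdelta(x_{0})(1\otimes1\otimes U\tilde aU)\\
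 &=\bra{\eta}{4}(\hdelta(x_{0})\otimes1)(1\otimes1\otimes\Delta^{U}(a))\ket{\eta'}{4}.
\end{align*}
The operator sliced in the last line is, by definition, the image under $\hhdelta$ of $\Psi(x)=\hdelta(x_{0})(1\otimes1\otimes UaU)$. Such elements $x$ span a dense subspace of $E$, so $(\Psi\ast\Id)\circ\tdelta=\hhdelta\circ\Psi$, as asserted.

Here $\Psi\ast\Id$ is in fact applied only to elements of $E\fq{\gamma\rt\halpha}{\beta}A$. Indeed, $\Delta(A)\subseteq A\fp{\alpha}{\beta}A$ implies that $\tdelta(x)\ket{\beta}{3}\subseteq[\ket{\beta}{3}E]$ and that $1\otimes\Delta^{U}(a)$ preserves $[\ket{\gamma\rt\halpha}{1}A]$. So does $x_{0}\otimes1$, because $\hA\halpha\subseteq\halpha$ and $\delta(c)(\gamma\rt\halpha)\subseteq[\delta(c)\ket{\gamma}{1}A\halpha]\subseteq\gamma\rt\halpha$. Since $\tdelta(E)$ is self-adjoint, the conditions on adjoints follow.

\medskip
ii) Apply i) to the system $(\cV,U)$, which lowers all indices by one. This replaces $(\halpha,\hbeta,\alpha,\beta)$ by $(\beta,\halpha,\hbeta,\alpha)$ and $\hV$ by $V$. By \eqref{eq:delta} for $k=3$, it replaces $(A,\Delta)$ by $(\hA,\hDelta)$. By \eqref{eq:delta} for $k=2$, it replaces $(\hA,\hDelta)$ by $UAU$ with the comultiplication
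\[
 UaU\mapsto\cV^{*}(1\otimes UaU)\cV=W(UaU\otimes1)W^{*}=U_{2}\Delta^{U}(a)U_{2}.
\]
So the double crossed product formed in $(\cV,U)$ carries the structure $\kappa\rt\halpha\rt\beta$ and is the closed span of the operators
\[
 U_{3}\,(\delta(d)\otimes1)(1\otimes\Delta^{U}(a))(1\otimes1\otimes\ha)\,U_{3}.
\]
Its bidual coaction sends such an operator to
\[
 U_{3}\,(\delta(d)\otimes1\otimes1)(1\otimes\Delta^{U}(a)\otimes1)(1\otimes1\otimes\hDelta(\ha))\,U_{3}.
\]
Conjugation by $U_{3}$ therefore identifies it, equivariantly, with $D\rtimes_{r}A\rtimes_{r}\hA$ and its structure $\kappa\rt\halpha\rt\hbeta$. If $\Psi$ is the map from i), then $\Phi^{-1}=\Ad_{U_{3}}\circ\Psi$ has all the stated properties.
\end{proof}

\begin{remark}
In the arXiv version of \cite{T}, part ii) is printed with $\kappa\rt\hbeta$ in place of $\kappa\rt\beta$. This is a misprint. The range of $\Sigma V$ is $H\ot{\beta}{\alpha}H$, so the equivariance formula presupposes $\beta$. The substitution of $\cV$ for $V$ that is prescribed in the proof there also yields $\beta$.
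\end{remark}

\end{document}
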